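\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\CB{\mathcal B}\newcommand\CC{\mathcal C}\newcommand\CG{\mathcal G}
\newcommand\CM{\mathcal M}\newcommand\CS{\mathcal S}
\newcommand\FA{\mathfrak A}\newcommand\FB{\mathfrak B}\newcommand\FM{\mathfrak M}
\newcommand\Cb{\mathbb C}\newcommand\Zb{\mathbb Z}\newcommand\one{\mathbf 1}
\newcommand\Hilb{\mathrm{Hilb}}
\DeclareMathOperator\tr{tr}\DeclareMathOperator\End{End}
\DeclareMathOperator\Irr{Irr}\DeclareMathOperator\ev{ev}

\title{Reflection positivity characterizes 2-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
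\begin{document}
\maketitle

\begin{abstract}
We determine which functions on closed surfaces are characters of unitary 2-representations. The symmetry may be any countable 2-group, or any unitary tensor category with countably many simple objects. A multiplicative function is the 2-character of a finite semisimple unitary 2-representation if and only if it is reflection positive. More generally, a reflection positive function on connected surfaces with at most exponential growth is, in positive genus, the 2-character of a unique unimodular random module category. This is a Bochner theorem for 2-characters. For a 2-group the random objects are invariant random subgroups carrying a second cohomology class. The proof recovers open surfaces, and then the category assigned to a point, from closed surfaces. An example of order $p^6$ shows that positivity, integrality and modular invariance on the torus do not suffice.
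\end{abstract}

\tableofcontents

\section{Introduction}

The character theory of a group $G$ can be read in two directions. One may start from a representation and compute its character, or start from a function and ask whether it is a character. For the second direction the basic facts are the following.
\begin{enumerate}
\item The character of a unitary representation is a positive definite class function.
\item If $G$ is finite, every positive definite class function is a unique nonnegative combination of irreducible characters.
\item If $G$ is countable, positive definite class functions are still the traces of unitary representations, provided that one allows direct integrals and infinite dimensions. This is Bochner's theorem for abelian groups and Thoma's theory \cite{Tho64} in general.
\end{enumerate}

The first direction has been categorified. Ganter and Kapranov \cite{GK08} and Bartlett \cite{Bar09} defined the 2-characters of 2-representations of finite groups. Huang, Xu and Zhang \cite{HXZ24} treated finite 2-groups $\CG$. They identified irreducible 2-characters with Lagrangian algebras in the Drinfeld center of $\mathrm{Vec}_\CG$, and interpreted their numerical joint 2-character as the torus partition function of a sigma-model with target $|\mathrm B\CG|$. Their result is an instance of the open-closed duality \cite{MS06,KR09,DMNO13}: a closed string algebra determines its category of boundary conditions. It takes the algebra as given, and it relies on the finiteness of the symmetry.

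In this paper we categorify the second direction, starting from numbers alone. We assume neither that the symmetry is finite nor that it is invertible. Let $\CC$ be a countable pivotal $*$-category, such as a linearized 2-group or a unitary tensor category. A \emph{class function} $\chi$ assigns a number to every closed connected oriented surface carrying a string net of $\CC$, compatibly with diffeomorphisms and with the relations of $\CC$. It is \emph{reflection positive} if the matrix $\chi(\bar P_i\cup P_j)$ is positive semidefinite whenever the $P_i$ are connected surfaces with a common nonempty boundary. It is \emph{moderate} if it grows at most exponentially along iterated connected sums. Our main results are as follows.

\medskip\noindent\textbf{Theorem A} (Theorem \ref{thm_main}). \emph{Every moderate reflection positive class function agrees in positive genus with the 2-character of a unique measured 2-representation of $\CC$. Conversely, the 2-character of a measured 2-representation is moderate and reflection positive.}

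\medskip\noindent\textbf{Theorem B} (Theorem \ref{thm_finite}). \emph{A class function is the 2-character of a finite semisimple unitary 2-representation if and only if its multiplicative extension to disconnected surfaces is reflection positive. The 2-representation is unique.}

\medskip
A measured 2-representation is a measure on pointed unitary $\CC$-module categories, possibly of infinite rank, that satisfies the mass transport principle of Aldous and Lyons \cite{AL07} and a boundedness condition. For 2-groups, Theorem A identifies normalized 2-characters with invariant random subgroups \cite{AGV14} equipped with discrete torsion. Such objects cannot be avoided: already for free groups, the finite semisimple 2-characters are not dense among them (Example \ref{expl_infinite}). Theorem B says that the partition function of a unitary 2D topological field theory with arbitrary line defects always comes from a category assigned to the point.

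Let us describe the closest earlier work. Turaev \cite{Tur99} classified semisimple 2D homotopy field theories with aspherical target by finite index subgroups and their cohomology classes. Measurable 2-representations of 2-groups are studied in \cite{BBFW12}. Freedman, Lov\'asz and Schrijver \cite{FLS07} and Szegedy \cite{Sze07} characterized partition functions of graphs by reflection positivity. McNamara and Wang \cite{MW26} recently showed, in any dimension, that a reflection positive partition function determines a unitary field theory, with Hilbert spaces on closed hypersurfaces. Proposition \ref{prop_fiber} below is a form of that principle, and we do not claim it as new. The new steps are the passage from closed to open surfaces (Theorem \ref{thm_pointed}), which works even when there are infinitely many vacua, and the derivation of the mass transport principle from the fact that $\chi$ does not depend on a base point.

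\medskip
Section \ref{sec_prelim} collects the definitions and the form of the Doplicher--Roberts theorem that we need. Section \ref{sec_pointed} reconstructs a pointed 2-representation from its values on rooted surfaces. Section \ref{sec_main} proves Theorems A and B, specializes them to 2-groups, fusion categories and graphs, and shows that the torus alone gives no such characterization.

\medskip\noindent\textbf{Conventions and Notations}: We work over $\Cb$, and $\Hilb$ denotes finite-dimensional Hilbert spaces. Surfaces are compact and oriented, and diffeomorphisms preserve orientation. The Euler characteristic is written $e(-)$. Module actions are written $\odot$, and $\Irr(\CM)$ is a set of representatives of the simple objects of $\CM$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Symmetry categories and their 2-representations}

\begin{defn}
A \emph{symmetry category} is a strict pivotal $\Cb$-linear category $\CC$, with countably many objects and hom spaces of countable dimension, equipped with an antilinear monoidal dagger. We require the daggers of the left evaluation and coevaluation to be the right coevaluation and evaluation. Thus the dagger reflects string diagrams.
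\end{defn}

We do not assume that $\CC$ is semisimple or that $\End(\one)=\Cb$. We fix $\CC$ from now on.

\begin{expl}
A 2-group with countable homotopy groups gives a symmetry category: linearize a countable strict model and put $a^\dagger=a^{-1}$ on its morphisms. So does a rigid C*-tensor category with simple unit and countably many simple objects, with its standard duality. We call the latter a \emph{unitary tensor category}.
\end{expl}

\begin{defn}
A \emph{unitary 2-representation} of $\CC$ is a semisimple C*-category $\CM$ with finite-dimensional hom spaces, a left $\CC$-action that preserves daggers and has unitary coherence maps, and a faithful positive trace $\tr$ on $\CM$ such that
\[
\tr_{X\odot m}(f)=\tr_m\bigl((\ev_X\odot1)(1_{X^*}\odot f)(\ev_X^\dagger\odot1)\bigr)
\]
for all $f\in\End(X\odot m)$. We put $\lambda(m)=\tr(1_m)$. A \emph{pointed 2-representation} is a pair $(\CM,o)$ in which $o$ is simple and every simple object is a summand of some $X\odot o$. Equivalences are unitary module equivalences that preserve traces and base points.
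\end{defn}

The trace is a module trace in the sense of \cite{Sch13}. An element $s\in\End(\one)$ acts on a simple object $m$ by a scalar $s_m$.

For simple $m,n$, give $H_X(m,n)=\CM(m,X\odot n)$ the inner product $\langle v,w\rangle=\tr(v^\dagger w)$. A morphism $\varphi\colon X_1\otimes\dots\otimes X_k\to\one$ defines a multilinear form
\begin{equation}\label{eq_vertex}
\varphi(v_1,\dots,v_k)=\tr\bigl((\varphi\odot1)(1\odot v_k)\cdots(1\odot v_2)v_1\bigr),\qquad v_i\in H_{X_i}(m_{i-1},m_i),\quad m_k=m_0 .
\end{equation}
The trace axioms make this form invariant under simultaneous cyclic rotation of $\varphi$ and its arguments.

Let $v^\vee\in H_{X^*}(n,m)$ be the mate of $v^\dagger$. Then $\ev_X(v^\vee,w)=\langle v,w\rangle$. So $\ev_X$ defines a perfect pairing, whose copairing is $\sum_v v\otimes v^\vee$ with $v$ running over an orthonormal basis. Reflecting $\varphi$ and applying $\vee$ to its arguments conjugates \eqref{eq_vertex}. Finally, semisimplicity gives
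\begin{equation}\label{eq_complete}
\sum_{m\in\Irr(\CM)}\lambda(m)\sum_v vv^\dagger=1_{X\odot n}.
\end{equation}

\subsection{Class functions on surfaces}

We use the usual string net conventions \cite{Kir11}. A \emph{net} on a surface is a finite embedded graph whose edges and vertices are labeled by objects and morphisms of $\CC$. Its \emph{faces} are the components of its complement. A \emph{local relation} is a linear combination of nets that agree outside a disk and whose evaluations in that disk sum to zero. Edges labeled $\one$ may be inserted or erased, and parallel edges may be fused.

From now on every surface carries a net, and is called \emph{blank} if the net is empty. The \emph{mirror} $\bar\Sigma$ is obtained by reversing the orientation and applying the dagger.

\begin{defn}
A \emph{class function} is a diffeomorphism invariant function on closed connected surfaces whose linear extension vanishes on local relations.
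\end{defn}

For a 2-group $\CG$, nets are Poincar\'e dual to maps $\Sigma\to|\mathrm B\CG|$, and a class function is a mapping class group invariant function on the homotopy classes of such maps. For a fusion category, it is a mapping class group invariant functional on the Turaev--Viro space of each genus \cite{Kir11}.

A \emph{root} is a point in a face. Let $\FA$ be spanned by rooted closed connected surfaces, modulo diffeomorphisms and local relations in disks that avoid the root. Connected sum at the roots, with the new root on the neck, makes $\FA$ a commutative algebra of countable dimension, with involution $a\mapsto\bar a$. Its unit is the blank sphere $S^2$. We write $h\in\FA$ for the blank torus. A class function defines a linear functional on $\FA$.

A \emph{bordered surface} of type $(X_1,\dots,X_k)$, $k\ge1$, is a connected surface with $k$ parametrized boundary circles, where the $i$-th circle meets the net in one point, labeled $X_i$. For $P,Q$ of the same type put
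\[
\langle P,Q\rangle=\bar P\cup Q\in\FA ,
\]
rooted on the first circle.

\begin{defn}
A linear functional $\chi$ on $\FA$ is \emph{reflection positive} if $(\chi\langle P_i,P_j\rangle)_{ij}$ is positive semidefinite for every finite family of bordered surfaces of the same type. It is \emph{moderate} if for every rooted surface $a$ there is a constant $C_a$ with $|\chi((\bar aa)^n)|\le C_a^n$ for all $n\ge1$.
\end{defn}

The type $(\one)$ shows that a reflection positive functional satisfies $\chi(\bar aa)\ge0$ and $\chi(\bar a)=\overline{\chi(a)}$ for all $a\in\FA$.

\subsection{Fiber functors from positivity}

A \emph{dagger compact category} is a $\Cb$-linear symmetric monoidal $*$-category with unitary coherence maps, in which every object has a dual such that the dagger of the evaluation is the coevaluation followed by the symmetry. A \emph{fiber functor} is a symmetric monoidal $*$-functor to $\Hilb$.

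\begin{thm}[\cite{DR89}, see also \cite{Mue06}]\label{thm_DR}
Let $\CS$ be a dagger compact C*-category with direct sums, subobjects and $\End(\one)=\Cb$. Then $\CS$ has a fiber functor $E$, unique up to unitary monoidal isomorphism. If $K$ is the group of unitary monoidal automorphisms of $E$, then $E$ identifies $\CS(s,t)$ with $\mathrm{Hom}_K(E(s),E(t))$.
\end{thm}

\begin{prop}\label{prop_fiber}
Let $\CB$ be a dagger compact category with categorical trace $\mathrm{Tr}$. Let $Z\colon\End(\one)\to\Cb$ be a unital algebra homomorphism with $Z(\mathrm{Tr}(f^\dagger f))\ge0$ for every morphism $f$. Then there is a fiber functor $E$ equal to $Z$ on $\End(\one)$, unique up to unitary monoidal isomorphism. Every vector of $E(s)$ fixed by the unitary monoidal automorphisms of $E$ comes from $\CB(\one,s)$.
\end{prop}

\begin{proof}
Write $\tau=Z\circ\mathrm{Tr}$. By the Cauchy--Schwarz inequality, $\tau(f^\dagger f)=0$ if and only if $\tau(gf)=0$ for all $g$. These morphisms form a tensor $*$-ideal, which every fiber functor extending $Z$ kills. Take the quotient and adjoin direct sums. Now $\End(\one)=\Cb$, and $\tau$ is faithful and positive. It suffices to show that each $\End(s)$ is finite-dimensional. It is then a C*-algebra, and Theorem \ref{thm_DR} applies after splitting projections.

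Let $A_n$ be the antisymmetrizer of $s^{\otimes n}$. For a projection $p\in\End(s)$ we have
\[
\binom{\tau(p)}{n}=\tau(A_np^{\otimes n})\ge0\qquad\text{for all }n.
\]
So $\tau(p)$ is a nonnegative integer, and $A_{d+1}=0$ for $d=\tau(1_s)$. Closing the first $d$ strands of $A_{d+1}(f^{\otimes d}\otimes1)$ shows that every $f\in\End(s)$ satisfies a monic polynomial of degree $d$. Hence every self-adjoint element is a linear combination of orthogonal projections.

Write $1_s$ as a sum of at most $d$ minimal projections $p_i$. Then $p_i\End(s)p_i=\Cb p_i$. If $0\neq u\in p_i\End(s)p_j$, then $uu^\dagger$ is a nonzero multiple of $p_i$, so $p_i\End(s)p_j=\Cb u$. Thus $\dim\End(s)\le d^2$.
\end{proof}

\section{Pointed 2-representations and rooted surfaces}\label{sec_pointed}

\subsection{State sums}

Let $\CM$ be a unitary 2-representation and $\Sigma$ a closed connected surface. Put an identity vertex on every closed edge of the net. A \emph{coloring} $c$ assigns an element of $\Irr(\CM)$ to every face. Its \emph{weight} is
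\[
\prod_{\text{faces }F}\lambda(c(F))^{e(F)}
\]
times the number obtained by contracting the forms \eqref{eq_vertex} at the vertices with the copairings along the edges. This is the usual state sum for a 2D theory with defects; compare \cite{DKR11}.

If $\Sigma$ has one root, let $Z_\CM(\Sigma;m)$ be the sum of the weights of the colorings in which the root has color $m$. Define $Z_\CM(\Sigma;m,n)$ in the same way for two roots. These sums are finite, because $\Sigma$ is connected and each $X\odot m$ has finite length. We normalize them by
\[
\omega_{\CM,m}(\Sigma)=\frac{Z_\CM(\Sigma;m)}{\lambda(m)^2},\qquad
b_\Sigma(m,n)=\frac{Z_\CM(\Sigma;m,n)}{\lambda(m)^2\lambda(n)^2}.
\]
For doubly rooted surfaces, $\Sigma\cdot\Sigma'$ denotes the connected sum at both roots.

\begin{lem}\label{lem_state}
\begin{enumerate}
\item The state sums respect local relations away from the roots, and taking the mirror conjugates them.
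\item $\omega_{\CM,m}\colon\FA\to\Cb$ is a reflection positive algebra homomorphism, and $\omega_{\CM,m}(h)=\lambda(m)^{-2}$.
\item $b_{\Sigma\cdot\Sigma'}=b_\Sigma b_{\Sigma'}$. Attaching $a\in\FA$ at the first or second root multiplies $b_\Sigma(m,n)$ by $\omega_{\CM,m}(a)$ or $\omega_{\CM,n}(a)$, respectively. Forgetting the second root gives
\begin{equation}\label{eq_forget}
\sum_n\lambda(n)^2b_\Sigma(m,n)=\omega_{\CM,m}(\Sigma).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) After identity vertices are added, a net in a disk reduces to a single vertex, labeled by its evaluation, through three moves. Each preserves the state sum.
\begin{itemize}
\item Inserting an edge labeled $\one$ across a face of color $m$ raises the Euler characteristic by one and adds a copairing equal to $\lambda(m)^{-1}$.
\item Contracting an edge between distinct vertices uses the defining property of the copairing.
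\item Removing a loop around an empty unrooted disk uses \eqref{eq_complete}.
\end{itemize}
The claim about mirrors follows from the same property of \eqref{eq_vertex}.

(2), (3) A connected sum at a root of color $m$ lowers the total Euler characteristic of the faces by two, and so contributes $\lambda(m)^{-2}$. This gives the product rules. The value on $h$ and \eqref{eq_forget} are immediate.

For positivity, let $P$ be a bordered surface and fix the colors $\vec m=(m_1,\dots,m_k)$ along its boundary circles. The state sum with the boundary edges left uncontracted is a vector $P(\vec m)\in\bigotimes_iH_{X_i}(m_i,m_i)$. Gluing along a circle joins faces along one arc. Hence
\[
Z_\CM(\langle P,Q\rangle;m_1)=\sum_{m_2,\dots,m_k}\ \prod_i\lambda(m_i)^{-1}\,\bigl\langle P(\vec m),Q(\vec m)\bigr\rangle ,
\]
which is a positive semidefinite kernel.
\end{proof}

\begin{lem}\label{lem_bound}
Suppose there are constants $C_s$ with $|s_n|\le C_s$ for all $s\in\End(\one)$ and $n\in\Irr(\CM)$. For a rooted surface $\Sigma$ of genus $g$, the absolute values of the weights in $Z_\CM(\Sigma;m)$ sum to at most $C\lambda(m)^{2-2g}$, where $C$ depends only on $\Sigma$ and the $C_s$.
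\end{lem}

\begin{proof}
Taking $s=\ev_X\ev_X^\dagger$ gives $\sum_m\lambda(m)\dim H_X(m,n)\le C_s\lambda(n)$. Apply this to $X$ and $X^*$, for every edge label $X$. It follows that the colors of adjacent faces have comparable $\lambda$, and that $\sum_m\dim H_X(m,n)$ is bounded. So the state sum, expanded in orthonormal bases, has a bounded number of terms, and every color in it has $\lambda$ comparable to $\lambda(m)$.

A unit vector of $H_X(n,n')$ has operator norm $\lambda(n)^{-1/2}$, and $\|\varphi\odot1_n\|^2=(\varphi\varphi^\dagger)_n$. A $k$-valent vertex therefore contributes $O(\lambda(m)^{1-k/2})$. The exponents from all vertices and faces add up to $e(\Sigma)=2-2g$.
\end{proof}

\subsection{From closed surfaces to open surfaces}

\begin{thm}\label{thm_pointed}
The assignment $(\CM,o)\mapsto\omega_{\CM,o}$ is a bijection from equivalence classes of pointed 2-representations to reflection positive algebra homomorphisms $\omega\colon\FA\to\Cb$ with $\omega(h)\ne0$.
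\end{thm}

The idea is to cut a hole in the face that contains the root, and to treat the new boundary as carrying the boundary condition $o$.

\begin{proof}
Let $\omega$ be given. Since $h$ is the double of a blank annulus, $\omega(h)=\lambda^{-2}$ for a unique $\lambda>0$.

\smallskip\noindent\emph{Step 1: the open partition function.}
An \emph{open surface} is a possibly disconnected surface, each component of which has nonempty boundary, together with finitely many disjoint parametrized boundary intervals called \emph{gates}. The net meets the boundary in one interior point of each gate and nowhere else.

Linear combinations of open surfaces, modulo diffeomorphisms and local relations, form a dagger compact category $\CB$. Its objects are finite sequences of objects of $\CC$, and composition glues gates. The tensor product is disjoint union, the dagger is the mirror, and duals are given by bent strips.

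Let $N$ be an open surface without gates. Choose a \emph{connected} blank surface $F$ with boundary $\partial N$, place a root in $F$, and define
\begin{equation}\label{eq_open}
Z(N)=\lambda^{2-e(F)}\,\omega(N\cup F).
\end{equation}
Adding a handle to $F$ multiplies the two factors by $\lambda^2$ and $\lambda^{-2}$, so $Z(N)$ does not depend on $F$. For $N\sqcup N'$ we may use $F\#F'$. Since $\omega$ is multiplicative, $Z$ is a unital algebra homomorphism $\End_\CB(\one)\to\Cb$.

\smallskip\noindent\emph{Step 2: positivity.}
By duality it suffices to consider open surfaces $N_1,\dots,N_r$ with the same $k$ gates, all outgoing, labeled $X_1,\dots,X_k$. Let $F_i$ be a connected blank planar surface bounded by a copy of $\partial N_i$ and one extra circle. Glue $F_i$ to $N_i$ along $\partial N_i$ \emph{except} along the interiors of the gates. Each gate and its copy then form a circle. We obtain a connected bordered surface $P_i$ of type $(\one,X_1,\dots,X_k)$, whose first circle is the extra one.

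Now
\[
\langle P_i,P_j\rangle=(\bar N_i\cup N_j)\cup F_{ij},
\]
where $F_{ij}$ is obtained by gluing $\bar F_i$ to $F_j$ along the extra circle and $k$ arcs. The surface $F_{ij}$ is connected and blank, contains the root, and has Euler characteristic $e(F_i)+e(F_j)-k$. Therefore
\[
Z(\bar N_i\cup N_j)=\lambda^{2+k}\,\lambda^{-e(F_i)}\lambda^{-e(F_j)}\,\omega\langle P_i,P_j\rangle ,
\]
and this matrix is positive semidefinite. Proposition \ref{prop_fiber} gives a fiber functor $E$ on $\CB$ extending $Z$. Write $E(X)$ for its value on a single gate labeled $X$.

\smallskip\noindent\emph{Step 3: the module category.}
Define a category with one object $[X]$ for each $X\in\CC$, and with
\[
\mathrm{Hom}([X],[Y])=E(X^*\otimes Y).
\]
Its structure maps are the values of $E$ on the following disks.
\begin{itemize}
\item Composition is the disk with incoming gates $X^*\otimes Y$ and $Y^*\otimes W$ and outgoing gate $X^*\otimes W$, in which the two $Y$-strands are joined.
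\item The action is $W\odot[X]=[W\otimes X]$. On morphisms, $W\odot-$ is the strip from $X^*\otimes Y$ to $X^*\otimes W^*\otimes W\otimes Y$ that creates a $W$-arc.
\item A morphism $\varphi\colon W\to W'$ acts on $[X]$ by the disk with one outgoing gate that contains the mate of $\varphi\otimes1_X$. This also gives the identity morphisms.
\item The trace on $\End([X])$ is the disk with one incoming gate that contains $\ev_X$.
\end{itemize}
Associativity, the unit laws, the bifunctoriality of $\odot$, the strict module axioms and the partial trace identity all hold, since in each case the two sides are disks with the same evaluation.

Both $\tr(fg)$ and $\tr(gf)$ are given by the bent strip, so they agree and form a perfect pairing. Define $f^\dagger$ by $\tr(f^\dagger g)=\langle f,g\rangle$. Because $E$ takes mirrors to adjoints, this is an involution that reverses composition and is preserved by the action. The trace is faithful and positive, so we have a C*-category with finite-dimensional hom spaces.

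Adjoining direct sums and subobjects gives a unitary 2-representation $\CM$ generated by $o=[\one]$. By \eqref{eq_open},
\[
\dim\End(o)=Z(\text{blank annulus})=\lambda^2\omega(h)=1,\qquad
\lambda(o)=Z(\text{blank disk})=\lambda .
\]
So $(\CM,o)$ is a pointed 2-representation. By construction $H_X(o,o)=E(X)$, and the value of $E$ on a disk with incoming gates and a single vertex $\varphi$ is the form \eqref{eq_vertex} with all colors equal to $o$.

\smallskip\noindent\emph{Step 4: comparison with the state sum.}
Any pointed 2-representation $(\CM,o)$ defines a fiber functor $E_\CM$ on $\CB$, with $E_\CM(X)=H_X(o,o)$. On an open surface, take the state sum in which every face meeting the boundary has color $o$, leave the edges at the gates uncontracted, and multiply by $\lambda(o)^{-1}$ for each gate. Gluing two gates joins faces along two arcs, so this is functorial. For $N$ and $F$ as in Step 1, additivity of the Euler characteristic gives
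\begin{equation}\label{eq_compare}
E_\CM(N)=\lambda(o)^{2-e(F)}\,\omega_{\CM,o}(N\cup F).
\end{equation}

For the category of Step 3, the functors $E$ and $E_\CM$ agree on disks. Every open surface can be cut into disks along arcs, and after local relations the net crosses each arc once. Hence $E=E_\CM$. Take $F$ to be a small disk around the root in \eqref{eq_open} and \eqref{eq_compare}. This gives $\omega=\omega_{\CM,o}$ and proves surjectivity.

\smallskip\noindent\emph{Step 5: injectivity.}
By the adjunction $\CM(X\odot o,Y\odot o)\simeq H_{X^*\otimes Y}(o,o)$, Step 3 applied to $E_\CM$ returns $(\CM,o)$. Suppose $\omega_{\CM,o}=\omega_{\CM',o'}$. By \eqref{eq_compare}, $E_\CM$ and $E_{\CM'}$ extend the same $Z$. They are unitarily isomorphic by Proposition \ref{prop_fiber}. Such an isomorphism respects every structure map in Step 3, and so gives an equivalence $(\CM,o)\simeq(\CM',o')$.
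\end{proof}

The same construction shows that two roots separate pairs of simple objects.

\begin{lem}\label{lem_two}
Let $(\CM,o)$ be pointed. If $b_\Sigma(o,n)=b_\Sigma(o,n')$ for every doubly rooted $\Sigma$, then some autoequivalence of $(\CM,o)$ takes $n$ to $n'$.
\end{lem}

\begin{proof}
The group $K$ of unitary monoidal automorphisms of $E_\CM$ acts by autoequivalences of $(\CM,o)$. Choose $X$ such that $n$ occurs in $X\odot o$. Let $p_l\in\End(X\odot o)$ be the $l$-isotypic projection, and let $p$ be the sum of the $p_l$ over the $K$-orbit of $n$.

Since $p$ is $K$-invariant, it is the value of a linear combination of open surfaces with one gate $X^*\otimes X$. Close this gate with the trace disk and put a second root inside the $X$-arc. Then fill in the boundary as in Step 1. The state sum with color $l$ at the second root is a nonzero multiple of $\tr(p_lp)$, once the powers of $\lambda(o)$ in \eqref{eq_compare} are absorbed into the coefficients. This is nonzero exactly on the orbit of $n$.
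\end{proof}

\subsection{The degenerate case}

\begin{lem}\label{lem_degenerate}
A reflection positive functional $\omega$ with $\omega(h)=0$ vanishes on every rooted surface of positive genus.
\end{lem}

\begin{proof}
Let $T_X$ be the torus with one essential loop labeled $X$. It equals $\langle A,A_X\rangle$, where $A$ is the blank annulus and $A_X$ has an $X$-loop along its core. Since $\langle A,A\rangle=h$, the Cauchy--Schwarz inequality gives $\omega(T_X)=0$.

If $\Sigma$ has positive genus, choose a nonseparating simple closed curve through the root. After local relations it meets the net once, with some label $X$. Then $\Sigma=\langle B,P\rangle$, where $B$ is an annulus with one $X$-strand joining its two ends and $P$ is connected. Since $\langle B,B\rangle=T_X$, the same inequality gives $\omega(\Sigma)=0$.
\end{proof}

\section{The characterization of 2-characters}\label{sec_main}

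\subsection{Definition and basic properties}

Let $\FM_1$ be the set of equivalence classes of pointed 2-representations. Theorem \ref{thm_pointed} identifies it with a locally closed subset of the dual of $\FA$, so it is a standard Borel space.

Let $\FM_2$ be the set of equivalence classes of triples $(\CM,m,n)$, where $(\CM,m)$ is pointed and $n$ is simple. Let $\FB$ be the unital $*$-algebra of functions on $\FM_2$ generated by
\[
b_\Sigma(m,n),\qquad\omega_{\CM,m}(a),\qquad\omega_{\CM,n}(a).
\]
It has countable dimension, and it separates points by Theorem \ref{thm_pointed} and Lemma \ref{lem_two}. We give $\FM_2$ the $\sigma$-algebra that it generates.

We shall use the weights
\[
w_X(m,n)=\bigl(\dim H_X(m,n)\bigr)^2 ,\qquad X\in\CC .
\]
This is the state sum of a torus with two parallel essential loops labeled $X$ and $X^*$, with one root in each face. The sets $\{w_X>0\}$ cover $\FM_2$. By Lemma \ref{lem_state}, for $b\in\FB$ the function $w_Xb$ is a linear combination of state sums of doubly rooted surfaces \emph{of positive genus}.

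In particular $(\CM,o)\mapsto\sum_n(w_Xb)(o,n)$ is measurable. By power series expansion, the same holds with $e^{ib}$ in place of a real $b$. The monotone class theorem then shows that $\sum_nf(\CM,o,n)$ is measurable for every measurable $f\ge0$. The same is true with the base points exchanged.

\begin{defn}
A \emph{measured 2-representation} is a measure $\nu$ on $\FM_1$ with the following properties.
\begin{enumerate}
\item It is \emph{unimodular}: for every measurable $f\ge0$ on $\FM_2$,
\begin{equation}\label{eq_mtp}
\int\sum_{n\in\Irr(\CM)}f(\CM,o,n)\,d\nu=\int\sum_{n\in\Irr(\CM)}f(\CM,n,o)\,d\nu .
\end{equation}
\item It is \emph{bounded}: $\int\lambda(o)^2d\nu<\infty$, and each of the functions $\lambda(o)^{-1}$ and $s_o$, for $s\in\End(\one)$, is essentially bounded.
\end{enumerate}
Its \emph{2-character} is $\chi_\nu(\Sigma)=\int Z_\CM(\Sigma;o)\,d\nu$.
\end{defn}

The condition on $s_o$ is automatic for 2-groups and for unitary tensor categories.

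\begin{expl}
A finite semisimple unitary 2-representation $\CM$ defines a \emph{counting measure}: each $m\in\Irr(\CM)$ contributes a unit mass at the pointed 2-representation that it generates. Its 2-character $\chi_\CM$ is the sum of the weights of all colorings. For a finite 2-group, the restriction of $\chi_\CM$ to tori is the joint 2-character of \cite{GK08,HXZ24}.
\end{expl}

\begin{prop}\label{prop_easy}
The 2-character $\chi_\nu$ does not depend on the root, and it is a moderate reflection positive class function.
\end{prop}

\begin{proof}
Apply \eqref{eq_mtp} to the indicator function of the set where one of the bounds fails at the second base point. This shows that, almost surely, the bounds hold at every simple object of $\CM$.

By Lemma \ref{lem_bound}, the absolute state sum of $\Sigma$ is then $O(\lambda(o)^2)$, and hence integrable. So \eqref{eq_mtp} applies to $f=Z_\CM(\Sigma;m,n)$, and it says that the two roots give the same value.

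The local relations and reflection positivity follow by integrating Lemma \ref{lem_state}. Finally, each $\omega_{\CM,o}(a)$ is essentially bounded by Lemma \ref{lem_bound}, and
\[
\chi_\nu((\bar aa)^n)=\int\lambda(o)^2\,|\omega_{\CM,o}(a)|^{2n}\,d\nu .\qedhere
\]
\end{proof}

\subsection{Reflection positive class functions are 2-characters}

We use two standard facts about a pair of finite measures that have the same integrals on a unital $*$-algebra of functions. First, a function in the algebra that is essentially bounded for one measure is essentially bounded for the other, because $\|f\|_\infty=\lim_k\|f\|_{2k}$. Second, if all functions in the algebra are essentially bounded, then the measures agree on the $\sigma$-algebra they generate, by the Stone--Weierstrass theorem.

\begin{thm}\label{thm_main}
Let $\chi$ be a moderate reflection positive class function. There is a unique measured 2-representation $\nu$ such that $\chi=\chi_\nu$ on all surfaces of positive genus. Moreover $\chi_\nu(S^2)\le\chi(S^2)$, with equality if and only if $\chi=\chi_\nu$.
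\end{thm}

\begin{proof}
\emph{Step 1: spectral decomposition.}
We follow the standard argument for exponentially bounded positive definite functions \cite{BCR84}. Let $a$ be a rooted surface and $x\in\FA$. Repeated use of the Cauchy--Schwarz inequality gives
\[
\chi(\bar aa\,\bar xx)^{2^k}\le\chi(\bar xx)^{2^k-1}\chi\bigl((\bar aa)^{2^k}\bar xx\bigr)
\le\chi(\bar xx)^{2^k-1}\,\chi\bigl((\bar xx)^2\bigr)^{1/2}\,C_a^{2^k}.
\]
Letting $k\to\infty$, we get $\chi(\bar aa\,\bar xx)\le C_a\chi(\bar xx)$. So $\FA$ acts by bounded operators on the Hilbert space defined by $\chi$. By Gelfand duality there are a compact set $\Omega$ of $*$-homomorphisms $\FA\to\Cb$ and a finite measure $\mu$ with support $\Omega$ such that
\[
\chi(a)=\int_\Omega\omega(a)\,d\mu(\omega),\qquad a\in\FA .
\]

\smallskip\noindent\emph{Step 2: every $\omega\in\Omega$ is reflection positive.}
Let $P$ be a linear combination of bordered surfaces of one type. For $x\in\FA$, let $xP$ be obtained by attaching $x$ in the face along the first boundary circle. Then $\langle xP,xP\rangle=\bar xx\langle P,P\rangle$, so
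\[
\int|\omega(x)|^2\,\omega\langle P,P\rangle\,d\mu\ge0 .
\]
Since $\FA$ has dense image in $C(\Omega)$, we get $\omega\langle P,P\rangle\ge0$ on all of $\Omega$.

By Theorem \ref{thm_pointed}, the set $\{\omega\in\Omega:\omega(h)>0\}$ is a subset of $\FM_1$. Define $\nu=\omega(h)\mu=\lambda(o)^{-2}\mu$ on it. This measure is bounded, because $\Omega$ is compact and $\lambda(o)^{-2}$ and $s_o$ are values of $\omega$. By Lemma \ref{lem_degenerate},
\begin{equation}\label{eq_rooted}
\chi(\Sigma)=\int Z_\CM(\Sigma;o)\,d\nu
\end{equation}
for every $\Sigma$ of positive genus and every choice of root.

\smallskip\noindent\emph{Step 3: $\nu$ is unimodular.}
The two sides of \eqref{eq_mtp} define measures $\nu_L$ and $\nu_R$ on $\FM_2$. Fix $X\in\CC$. For $b\in\FB$, the function $w_Xb$ is a combination of state sums of doubly rooted surfaces of positive genus. The left side of \eqref{eq_rooted} does not depend on which root is kept. Therefore
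\[
\int w_Xb\,d\nu_L=\int w_Xb\,d\nu_R .
\]
Both integrals converge absolutely, since $2|b|\le1+\bar bb$. So $w_X\nu_L$ and $w_X\nu_R$ are finite measures with the same integrals on $\FB$.

We check that the generators of $\FB$ are essentially bounded. The functions $\omega_{\CM,m}(a)$ are bounded for $w_X\nu_L$, and the functions $\omega_{\CM,n}(a)$ are bounded for $w_X\nu_R$. Hence both kinds are bounded for both measures. By \eqref{eq_forget},
\[
|b_\Sigma(m,n)|^2\le\omega_{\CM,n}(h)\;\omega_{\CM,m}(\bar\Sigma\cdot\Sigma),
\]
so $b_\Sigma$ is bounded as well. It follows that $w_X\nu_L=w_X\nu_R$. The countably many sets $\{w_X>0\}$ cover $\FM_2$, so $\nu_L=\nu_R$.

\smallskip\noindent\emph{Step 4: uniqueness and the sphere.}
Any $\nu$ as in the statement is finite, and satisfies $\int\omega_{\CM,o}(a)\,d\nu=\chi(ha)$ for all $a\in\FA$. These functions are essentially bounded and generate the $\sigma$-algebra of $\FM_1$, so $\nu$ is unique.

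Finally, $\chi-\chi_\nu$ is the integral of $\omega$ over $\{\omega(h)=0\}$. Its value on $S^2$ is the $\mu$-measure of that set. This proves the last assertion.
\end{proof}

\begin{rem}
The exception in genus zero is needed. For a unitary tensor category, the function that evaluates nets on the sphere and vanishes in positive genus is moderate and reflection positive, and it has $\nu=0$. In this case $\chi-\chi_\nu$ is always a nonnegative multiple of that function. So Theorem \ref{thm_main} describes the whole cone of moderate reflection positive class functions.
\end{rem}

\subsection{Finite semisimple 2-representations}

Extend a class function multiplicatively to disconnected surfaces. We call the extension reflection positive if $(\chi(\bar P_i\cup P_j))_{ij}$ is positive semidefinite for all surfaces $P_i$ with a common boundary, where now the $P_i$ may be disconnected and the boundary may be empty. The next theorem needs no growth condition.

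\begin{thm}\label{thm_finite}
The map $\CM\mapsto\chi_\CM$ is a bijection from equivalence classes of finite semisimple unitary 2-representations of $\CC$ to class functions whose multiplicative extension is reflection positive.
\end{thm}

\begin{proof}
The positivity of $\chi_\CM$ is the computation in Lemma \ref{lem_state}, summed over all colors. The counting measure determines the irreducible summands of $\CM$ and their multiplicities, so injectivity follows from Theorem \ref{thm_main}.

Conversely, let $\chi$ be given. Apply Proposition \ref{prop_fiber} to the category of cobordisms with nets between labeled circles. The circle labeled $\one$ is sent to a finite-dimensional commutative Frobenius $*$-algebra whose counit is faithful and positive. This algebra is $\Cb^I$ for a finite set $I$, and its counit takes values $\lambda_i^2>0$ on the minimal idempotents.

Removing a disk around the root turns $a\in\FA$ into an element $(\omega_i(a))_i$ of $\Cb^I$. Each $\omega_i$ is a $*$-homomorphism, and
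\[
\chi=\sum_i\lambda_i^2\omega_i,\qquad\omega_i(h)=\lambda_i^{-2}.
\]
Thus $\chi$ is moderate. By the proof of Theorem \ref{thm_main}, each $\omega_i$ comes from a pointed 2-representation $(\CM_i,o_i)$, and $\chi=\chi_\nu$ for $\nu=\sum_i\delta_{(\CM_i,o_i)}$. It remains to show that $\nu$ is a sum of counting measures.

A doubly rooted surface gives an element of $\Cb^I\otimes\Cb^I$, that is, a function $b'_\Sigma(i,j)$. These functions obey the rules of Lemma \ref{lem_state}(3). Write $i\sim j$ if $b'_\Sigma(i,j)\ne0$ for some $\Sigma$. This relation is reflexive and symmetric. It is transitive because
\[
(i,k)\longmapsto\sum_j\lambda_j^2\,|b'_\Sigma(i,j)|^2\,|b'_{\Sigma'}(j,k)|^2
\]
is again the function of a doubly rooted surface.

Fix $i$. By \eqref{eq_forget}, for every doubly rooted $\Sigma$,
\[
\sum_{j\sim i}\lambda_j^2\,b'_\Sigma(i,j)=\omega_i(\Sigma)=\sum_{n\in\Irr(\CM_i)}\lambda(n)^2\,b_\Sigma(o_i,n).
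\]
Each index $j$ or $n$ defines a nonzero character of the commutative semigroup of doubly rooted surfaces. If we replace $\Sigma$ by $\Sigma_0\cdot\Sigma$ with $\Sigma_0$ fixed, only a fixed finite set of $n$ contributes. Distinct characters are linearly independent, so each character has the same total weight on both sides.

A nonzero character determines the homomorphism $\omega$ at the second root, and hence the weight $\lambda^2=\omega(h)^{-1}$. So each character occurs equally often on both sides. We conclude that $\Irr(\CM_i)$ is finite, and that $\sum_{j\sim i}\delta_{(\CM_j,o_j)}$ is the counting measure of $\CM_i$. Take $\CM$ to be the direct sum of one $\CM_i$ for each equivalence class in $I$.
\end{proof}

\subsection{Examples}

Let $\CG$ be a countable 2-group. Put $Y=|\mathrm B\CG|$ and $G=\pi_1(Y)$, and let $Y_H$ be the covering of $Y$ that belongs to a subgroup $H\le G$.

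In a pointed 2-representation, $G$ permutes the simple objects transitively and $\lambda$ is constant. The 2-representation is therefore induced from the action of the stabilizer of $o$ on $\Hilb$. Thus $\FM_1$ consists of the triples
\[
(H,\beta,\lambda),\qquad H\le G,\quad\beta\in H^2(Y_H;\mathrm U(1)),\quad\lambda>0 .
\]
For a based map $f\colon\Sigma\to Y$, a coloring of nonzero weight is a lift $\tilde f\colon\Sigma\to Y_H$. The state sum is $\lambda^{e(\Sigma)}\langle\tilde f^*\beta,[\Sigma]\rangle$ if $f_*\pi_1(\Sigma)\subseteq H$, and is zero otherwise.

\begin{cor}\label{cor_group}
The bounded reflection positive class functions of $\CG$ that equal $1$ on all constant maps correspond bijectively to the conjugation invariant probability measures $\nu$ on the pairs $(H,\beta)$. The correspondence is
\[
\chi(\Sigma,f)=\int_{\{H\supseteq f_*\pi_1(\Sigma)\}}\langle\tilde f^*\beta,[\Sigma]\rangle\,d\nu(H,\beta).
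\]
\end{cor}

\begin{proof}
The equations $\chi(h^k)=1$ for $k\ge0$ say that $\mu$ is a probability measure with $\omega(h)=1$ almost everywhere. So $\lambda=1$ and $\chi=\chi_\nu$.

It remains to see that unimodularity means conjugation invariance, as for Schreier graphs \cite{AGV14}. Conjugation by $g$ moves the base point from $o$ to $go$. For a measurable $u\ge0$ on $\FM_1$, apply \eqref{eq_mtp} to $u(\CM,m)\dim H_g(m,n)$. This shows that a unimodular measure is invariant. Conversely, enumerate $G$, and split the pairs $(m,n)$ according to the first $g$ with $n\simeq gm$. On each piece, \eqref{eq_mtp} follows from invariance under that $g$.
\end{proof}

\begin{expl}\label{expl_infinite}
Let $\CG=\mathrm{SL}_3(\Zb)$. By Stuck and Zimmer \cite{SZ94}, an ergodic invariant random subgroup is either trivial or supported on one conjugacy class of finite index subgroups. So the extreme points in Corollary \ref{cor_group} are the normalized 2-characters of the irreducible finite semisimple unitary 2-representations, together with the indicator function of null-homotopic maps.

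For free groups the situation is different. The probability that $g_1,\dots,g_k\in H$ is the value of $\chi$ on the connected sum of the tori with holonomies $(g_i,1)$. By the disproof of the Aldous--Lyons conjecture \cite{BCLV24}, some free group has an invariant random subgroup that is not a limit of finite index ones. Its 2-character is not a pointwise limit of normalized finite semisimple 2-characters.
\end{expl}

\begin{expl}
Let $\CC$ be a unitary fusion category. It has finitely many irreducible unitary module categories $\CM$ \cite{ENO05,Reu23}, and they correspond to Lagrangian algebras in its Drinfeld center \cite{DMNO13}. Each is finite, and its trace is unique up to a scalar $t>0$. Applying \eqref{eq_mtp} to $u(\CM,n)/|\Irr(\CM)|$ shows that every measured 2-representation is a mixture of counting measures. Hence every moderate reflection positive class function has the form
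\[
\chi(\Sigma)=\sum_\CM\Bigl(\int t^{\,e(\Sigma)}\,d\rho_\CM(t)\Bigr)\chi_\CM(\Sigma)
\]
in positive genus, for unique positive measures $\rho_\CM$.
\end{expl}

\begin{expl}
Let $\CC$ be the free symmetry category on one object $X$. A net is a system of oriented loops. It defines a directed multigraph, with one vertex for each face and one edge for each loop. A 2-representation with $\lambda=1$ is a locally finite directed multigraph, with $\dim H_X(m,n)$ edges from $m$ to $n$, and the state sum counts rooted homomorphisms. Theorem \ref{thm_main} thus characterizes the homomorphism densities of unimodular random directed multigraphs of bounded degree, in the spirit of \cite{FLS07}.

This example also shows that positivity on $\FA$ alone is too weak. The class function $2^{-\#\text{loops}}$ is a $*$-homomorphism on $\FA$. It is not a 2-character, since it would force $\dim H_X(o,o)=1/2$.
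\end{expl}

\subsection{Joint 2-characters}

For a finite group $G$, a joint 2-character is a function on commuting pairs. It is invariant under conjugation and under $\mathrm{SL}_2(\Zb)$, and for fixed $g$ it is a character of the centralizer of $g$. Equivalently, it is the class of a modular invariant object of the Drinfeld center. Osorno \cite{Oso10} showed that this function does not determine the 2-representation. We now show that these conditions do not characterize joint 2-characters either.

\begin{prop}
For every prime $p\ge5$, there are a group $G$ of order $p^6$ and a modular invariant multiplicity-free object of the Drinfeld center of $\mathrm{Vec}_G$, containing the unit, whose character is not the restriction to tori of any moderate reflection positive class function.
\end{prop}

\begin{proof}
Let $U=\mathbb F_p^3$, with basis $u_1,u_2,u_3$, and let $G=U\times\Lambda^2U$ with product
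\[
(u,z)(u',z')=(u+u',\,z+z'+\tfrac12u\wedge u').
\]
Two elements commute exactly when $u\wedge u'=0$. Identify $\Lambda^3U$ with $\mathbb F_p$ by $u_1\wedge u_2\wedge u_3\mapsto1$, and let $\zeta$ be a primitive $p$-th root of unity. On commuting pairs put
\[
\phi\bigl((u,z),(u',z')\bigr)=\zeta^{\,z\wedge u'-z'\wedge u}.
\]

Conjugation adds $y\wedge u$ to $z$ and $y\wedge u'$ to $z'$ for some $y\in U$, which does not change $\phi$. For fixed $g$, the function $\phi(g,-)$ is a linear character of the centralizer of $g$, and it is trivial when $g=1$. On each abelian subgroup $\phi$ is an alternating bicharacter, so it is $\mathrm{SL}_2(\Zb)$-invariant. Thus $\phi$ is the character of an object as in the statement.

Suppose that $\phi=\chi_\nu$ on tori. Then $\nu$ has mass $\phi(1,1)=1$. The integrand has absolute value at most $1$, while $|\phi|=1$. So almost surely $H=G$ and $\phi$ is the torus function of $\beta$. In other words, $\phi$ or its inverse is the commutator pairing of a central extension of $G$ by $\mathrm U(1)$.

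This extension is nilpotent of class at most three. Lifts $x_i$ of the elements $(u_i,0)$ therefore satisfy the Hall--Witt identity in the form
\[
[[x_1,x_2],x_3]\,[[x_2,x_3],x_1]\,[[x_3,x_1],x_2]=1 .
\]
The left side is $\zeta^{\pm3}$, which is not $1$ for $p\ge5$. So no such $\nu$ exists, and Theorem \ref{thm_main} completes the proof.
\end{proof}

\end{document}
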